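# The Painlevé property for rational difference equations of second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Kruskal defined a Painlevé property for difference equations by analytic continuation of the solutions attracted to a fixed point. They proved that a first order autonomous equation has it only if it is linear fractional.

We obtain the classification of rational equations in the next order. A rational system of two equations with an attracting fixed point has the Painlevé property if and only if the underlying map is birational. Otherwise an open dense set of the attracted solutions have infinitely many movable branch points. Nothing is assumed about degrees, indeterminacy points or resonances.

For proper polynomial maps with a nonresonant attracting fixed point, the same classification is proved in every dimension.

**Contents.** 1. Introduction and main results. 2. General remarks and earlier work. 3. Proofs. Appendix: results used in the proofs.

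## 1. Introduction and main results

A Painlevé test for a recurrence requires its solutions to be defined for complex values of the independent variable. Costin and Kruskal [CK] constructed such a continuation and used it to classify the equations $x_{n+1}=G(x_n)$ with an attracting fixed point at $0$. The test is passed exactly when $G(x)=ax/(1+bx)$.

Their proof rests on a fact peculiar to one variable. A single valued conjugation map is injective, and an injective meromorphic function on $\mathbb C$ is linear fractional. An injective meromorphic map of $\mathbb C^2$, on the other hand, can be transcendental and can omit an open set. The same reasoning then shows only that the map defining the recurrence is injective on some Fatou–Bieberbach domain, which gives no direct information about its degree.

In this paper we overcome that difficulty for all rational maps in two variables (Theorem 1.2), and for proper polynomial maps in any number of variables (Theorem 1.5).

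### 1.1 Setting

We study
$$x_{n+1}=F(x_n),\tag{1}$$
where $F$ is a dominant rational self-map of a smooth complex projective variety $X$ of dimension $m$. For a system of $m$ rational equations, $X=\mathbb P^m$. We write $F^n$ for the $n$th iterate and $d$ for the number of preimages of a generic point. Thus $F$ is birational iff $d=1$.

Throughout, $p$ is an *attracting fixed point*: $F$ is holomorphic near $p$, $F(p)=p$, and the eigenvalues of $DF(p)$ satisfy $0<|a_j|<1$. The Poincaré–Dulac theorem gives a biholomorphic germ $\varphi:(\mathbb C^m,0)\to(X,p)$ with
$$\varphi\circ N=F\circ\varphi.\tag{2}$$
For $m=2$, the normal form $N$ is the time one map of the flow
$$N^t(z_1,z_2)=\big(a_1^tz_1,\ a_2^t(z_2+ctz_1^k)\big),\qquad t\in\mathbb C.$$
Here $c=0$ unless $a_2=a_1^k$ for an integer $k\ge1$, in which case we take $\log a_2=k\log a_1$. For $m>2$ we assume that there are no resonances, so that $N$ is linear and $N^t=e^{t\log N}$.

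### 1.2 Continuation and the Painlevé property

A solution of (1) tending to $p$ equals $\varphi(N^nC)$ for large $n$, for a unique $C\in\mathbb C^m$. Its continuation is
$$x(t;C)=\varphi(N^tC),\tag{3}$$
defined at first near a real half-line $t\ge t_0$. Expanding $\varphi$ turns (3) into a convergent transseries, so this is the continuation used in [CK].

**Definition 1.1** (after [CK]). Equation (1) has the *Painlevé property* if the functions (3) continue to one Riemann surface over the $t$-plane, independent of $C$, with isolated singularities only.

In particular, branch points whose position varies with $C$ are excluded.

### 1.3 Classification of second order equations

**Theorem 1.2.** *Let $m=2$. Equation (1) has the Painlevé property iff $F$ is birational. More precisely:*

*(i) If $d=1$, every $x(\cdot\,;C)$ is meromorphic in $\mathbb C$.*

*(ii) If $d\ge2$, then for all $C$ in an open dense set, $x(\cdot\,;C)$ has infinitely many algebraic branch points, and these are movable.*

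The substance of the theorem is part (ii). Its proof occupies §3.1 and §3.2.

**Corollary 1.3.** *A rational equation $x_{n+1}=R(x_n,x_{n-1})$ with an attracting fixed point has the Painlevé property iff*
$$x_{n+1}=\frac{A_1(x_n)\,x_{n-1}+A_2(x_n)}{A_3(x_n)\,x_{n-1}+A_4(x_n)}$$
*with polynomials $A_j$.*

We also obtain a form of Fatou's theorem on attracted critical values which allows indeterminacy points.

**Corollary 1.4.** *If $m=2$ and $d\ge2$, every neighborhood of $p$ meets a curve over which some iterate of $F$ is branched.*

Both corollaries are derived in §3.3.

### 1.4 Polynomial systems of arbitrary order

**Theorem 1.5.** *Let $F:\mathbb C^m\to\mathbb C^m$ be a proper polynomial map with a nonresonant attracting fixed point. Then (1) has the Painlevé property iff $F$ is a polynomial automorphism. If it is not, conclusion (ii) of Theorem 1.2 holds.*

See §3.4 for the proof.

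### 1.5 Examples and scope

**Example 1.6.** The attracting point cannot be replaced by a saddle. The equation $x_{n+1}=x_n^4/x_{n-1}^2$ has $d=2$, and its fixed point $1$ has multipliers $2\pm\sqrt2$. The solutions tending to $1$ continue to the entire functions $\exp\big(C(2-\sqrt2)^t\big)$.

**Example 1.7.** In second order the Painlevé property is compatible with singularity barriers of the conserved quantities. The Hénon equation $x_{n+1}=x_n^2+bx_{n-1}$, $0<|b|<1$, has the property, and $\varphi$ maps $\mathbb C^2$ onto the basin of $0$. The basin is not dense, since orbits with $|x_n|>\max(2,|x_{n-1}|)$ escape. The conserved quantities are $N^{-n}Q(x_{n-1},x_n)$ with $Q=\varphi^{-1}$. If $Q$ continued holomorphically to a boundary point of the basin, the identity $\varphi\circ Q=\mathrm{id}$ would place that point in the basin. So the boundary is a barrier.

**Note 1.8.** Applied to $(G(x),y/2)$, Theorem 1.2 gives the classification in [CK] for rational $G$. That paper also allows certain transcendental $G$. Transcendental maps, nonautonomous equations, and general rational maps with $m\ge3$ are not treated here.

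## 2. General remarks and earlier work

In one variable, the branching of $\varphi$ reflects Fatou's theorem that an attracting basin contains a critical point. The resulting Riemann surfaces have recently been described by Halburd, Korhonen, Liu and Meng [HKLM] and by Meng [M]. Those works concern first order recurrences.

In several variables, part (i) of Theorem 1.2 is essentially the classical construction of Fatou and Bieberbach; see [RR]. Ueda [U] extended Fatou's theorem to holomorphic self-maps of $\mathbb P^m$ of degree at least two. This is the closest antecedent of part (ii) that I know of. It does not reach maps with indeterminacy points, a class in which basins biholomorphic to $\mathbb C^2$ do occur.

A different discrete Painlevé test asks for meromorphic solutions of finite order [AHH]. Its application to second order equations in [HK] concerns $w(t+1)+w(t-1)=R(t,w(t))$, which is birational from the outset.

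Several tools below are borrowed. The injectivity of $\varphi$ is the observation of [CK]. Lemma 3.4(c) adapts the volume form argument of Carlson and Griffiths [CG]. Turning a characteristic function into a nef class follows McQuillan [Mc]. The calculus of classes on all blowups of a surface, including the pairing with the canonical class, is that of Boucksom, Favre and Jonsson [BFJ], who build on work of Manin and Cantat. The group theoretic input is Serre's theorem on finite subgroups of the Cremona group [S].

## 3. Proofs

Fix a small ball $B$ about $0$, in coordinates such that $N(\overline B)\subset B$. We take it so small that $\varphi$ is biholomorphic near $\overline B$, $F$ is holomorphic near $\varphi(\overline B)$, and $\varphi(\overline B)$ lies in an affine open subset of $X$. Note that $N^nz\in B$ for some $n=O(\log(2+|z|))$.

Write
$$F^n=\nu_n\circ b_n,$$
where $b_n:X\dashrightarrow X_n$ is birational, $X_n$ is normal and projective, and $\nu_n:X_n\to X$ is a finite morphism of degree $d^n$. By Zariski's main theorem, $b_n$ is a local isomorphism near $\varphi(\overline B)$.

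### 3.1 Singularities of the solutions

Let $\mathcal E$ be the set of $C$ for which $x(\cdot\,;C)$ continues meromorphically to $\mathbb C$. In this subsection $m$ is arbitrary.

**Lemma 3.1.** *(a) Every $x(\cdot\,;C)$ continues with algebraic singularities only. If $C\notin\mathcal E$, it has infinitely many branch points. If $d=1$, then $\mathcal E=\mathbb C^m$.*

*(b) $\mathcal E$ is closed.*

*(c) If $\mathcal E$ has an interior point, $\varphi$ extends to a meromorphic map $\mathbb C^m\dashrightarrow X$.*

*Proof.* (a) Let $D$ be any disk centered at $t_0$. Choose $n$ with $N^{t+n}C\in B$ for $t\in\overline D$. The germ $\xi(t)=b_n(x(t;C))$ satisfies
$$\nu_n(\xi(t))=\varphi(N^{t+n}C).\tag{4}$$
Since $\nu_n$ is finite, the affine coordinates of $\xi$ satisfy monic polynomial equations with coefficients holomorphic in $D$. Hence $\xi$ and $x=b_n^{-1}(\xi)$ have only algebraic singularities over $D$, and one is branched iff the other is. If $d=1$, then $\nu_n$ is an isomorphism and there is no branching.

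If $C\notin\mathcal E$, some branch of $x$ is ramified at a point $\tau$. The identity $x(t)=F^j(x(t-j))$ persists under continuation, so some branch is ramified at $\tau-j$ for each $j\ge1$.

(b) Let $C_i\in\mathcal E$ tend to $C$, and take $D,n$ as above. For large $i$, (4) shows that the corresponding $\xi_i$ map $D$ holomorphically into $\nu_n^{-1}(\varphi(\overline B))$. This is a compact subset of an affine variety. By Montel's theorem $\xi$ extends holomorphically to $D$.

(c) Let $B'\subset\mathcal E$ be a ball, and let $B''\ni0$ be any larger concentric ball. The affine coordinates of $x(t;C)$ are holomorphic on $D_0\times B''$, where $D_0$ is a small disk about a large real $t_0$. By Theorem A.2(a) they are meromorphic on $\mathbb C\times B'$.

The union of these two sets is a Reinhardt domain whose logarithmically convex hull is $\mathbb C\times B''$. By Theorem A.2(b), $x$ is meromorphic on that hull. Near $C=0$, continuation along $[0,t_0]$ gives $x(0;C)=\varphi(C)$. Thus $\varphi$ extends to $B''$. ∎

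Since $x(t;N^sC)=x(t+s;C)$, all branch points are movable. Theorem 1.2 therefore follows from Lemma 3.1 and the next statement.

**Proposition 3.2.** *If $m=2$ and $\varphi$ extends meromorphically to $\mathbb C^2$, then $d=1$.*

### 3.2 Proof of Proposition 3.2

#### 3.2.1 Outline

Suppose that $\varphi$ is meromorphic on $\mathbb C^2$ and that $d\ge2$. The growth of the solutions defines an invariant cohomology class $\alpha$ which vanishes on all the ramification of $F$. It follows that no Galois closure of an iterate is of general type.

The classification of surfaces then shows that the Galois group of the iterates has an abelian subgroup of finite index. From this we deduce that the iterates are branched over only finitely many curves. We obtain a lattice of closed 1-forms on which $F$ acts both integrally and as a contraction, which is impossible.

The terms *model*, *Cartier class*, *Weil class* and *prime divisor* are explained in the Appendix. We fix a very ample class $H$ on $X$.

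#### 3.2.2 Characteristic functions

Outside a countable union $\Sigma$ of proper analytic subsets of $\mathbb C^2$, both sides of $F^n(\varphi(z))=\varphi(N^nz)$ are defined for all $n$. Since $\varphi$ is injective on $B$,
$$\varphi\ \text{is injective on}\ \mathbb C^2\setminus\Sigma.\tag{5}$$

Let $\mu$ be normalized Lebesgue measure on the shell $1\le|z|\le2$. We abbreviate "plurisubharmonic" to psh.

**Lemma 3.3.** *There is $n\ge1$ such that $\int u\circ N^n\,d\mu\le\int u\,d\mu$ for every psh function $u\not\equiv-\infty$ on $\mathbb C^2$.*

*Proof.* Let $I(s)$ be the mean of $u$ over $|z|=s$, and let $q$ be the mass of $\Delta u$ in $|z|\le3/4$. By Green's formula,
$$\int u\,d\mu\ge I(1)\ge I(3/4)+c_1q$$
with an absolute constant $c_1>0$.

Let $\tilde u\ge u$ be the convolution of $u$ with a fixed smooth radial probability density supported in $|z|\le1/2$. Then $\tilde u(0)\le I(3/4)$. On $|z|\le1/4$ the complex Hessian of $\tilde u$ is nonnegative with trace $O(q)$, so all its entries are $O(q)$.

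For large $n$, $N^n$ maps $|z|\le2$ into $|z|\le1/4$, with derivative bounded by some $\delta_n\to0$. Hence $\Delta(\tilde u\circ N^n)=O(q\delta_n^2)$ on $|z|\le2$, and
$$\int u\circ N^n\,d\mu\le\tilde u(0)+c_2q\delta_n^2$$
with $c_2$ independent of $u$ and $n$. Choose $n$ with $c_2\delta_n^2\le c_1$. ∎

We replace $F$ by $F^n$ and $N^t$ by $N^{nt}$. This changes neither $\varphi$ nor the assumption $d\ge2$, and the lemma now holds with $n=1$.

If $u$ is a difference of psh functions on $\mathbb C^2$, put
$$\mathcal A_r(u)=\int_0^{2\pi}\!\!\int\big[u(N^{re^{i\theta}}C)-u(C)\big]\,d\mu(C)\,\frac{d\theta}{2\pi}.$$
This is nonnegative for psh $u$ and zero for pluriharmonic $u$.

Let $X'$ be a model, and denote the lift $\mathbb C^2\dashrightarrow X'$ again by $\varphi$. Its indeterminacy set is discrete, so psh and pluriharmonic functions extend across it. For a smooth closed real $(1,1)$-form $\omega$ on $X'$, write $\varphi^*\omega=dd^cu_\omega$ and define
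$$T(r,\omega)=\mathcal A_r(u_\omega).$$
We normalize $dd^c$ so that $dd^c\log|f|^2$ is the zero divisor of $f$. The function $T$ is linear in $\omega$ and is unchanged when $\omega$ is pulled back to a higher model.

**Lemma 3.4.** *As $r\to\infty$ the following hold.*

*(a) Up to $O(1)$, $T(r,\omega)$ depends only on the class of $\omega$. It is bounded below if that class is pseudoeffective.*

*(b) If $\omega\ge0$, then $T(r,F^*\omega)\le T(r,\omega)$. Moreover $T(r,\omega)\to\infty$, unless $x(\cdot\,;C)^*\omega=0$ for $\mu$-almost every $C$.*

*(c) $T(r,K_{X'})$ is bounded above for each model $X'$.*

*Proof.* (a) Adding $dd^c\psi$ to $\omega$ adds $\psi\circ\varphi$ to $u_\omega$, and this is bounded when $\psi$ is smooth. In the pseudoeffective case choose a quasi-psh $\psi\le0$ with $\omega+dd^c\psi\ge0$. Then $u_\omega+\psi\circ\varphi$ is psh, so
$$T(r,\omega)\ge-\mathcal A_r(\psi\circ\varphi)\ge\int\psi\circ\varphi\,d\mu>-\infty.$$

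(b) By (2) we may take $u_{F^*\omega}=u_\omega\circ N$. The inequality follows from Lemma 3.3 applied to $u_\omega\circ N^t$ for each $t$, up to the constant $\int(u_\omega-u_\omega\circ N)\,d\mu$. Here and below, the inequality in (b) is understood up to this bounded term.

By Jensen's formula, $T(r,\omega)$ is a positive multiple of the $\mu$-average of $\int\log^+(r/|t|)\,x(\cdot\,;C)^*\omega$. This gives the second assertion.

(c) Let $\Omega$ be a smooth positive volume form on $X'$, and write $\varphi^*\Omega=\zeta\,dV$. By (5), $\int\zeta\,dV\le\int_{X'}\Omega<\infty$. Let $\omega$ be the curvature form, in the class $K_{X'}$, determined by $\Omega$. Then $dd^c(\log\zeta-u_\omega)$ is the zero divisor of the Jacobian of $\varphi$. Hence $T(r,\omega)\le\mathcal A_r(\log\zeta)$.

Concavity of the logarithm and a change of variables give
$$\int\log\zeta(N^tC)\,d\mu(C)\le\mathrm{const}-\log|\det DN^t|^2.$$
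The last term is a real linear function of $t$, so its mean over $|t|=r$ is zero. ∎

#### 3.2.3 Absence of invariant pencils

**Lemma 3.5.** *There is no dominant rational map $\pi:X\dashrightarrow S$ to a smooth projective curve, with irreducible general fiber, such that $\pi\circ F=g\circ\pi$ for a self-map $g$ of $S$.*

*Proof.* Suppose there is one, and put $h=\pi\circ\varphi$. Then $h\circ N=g\circ h$.

Let $\omega$ be the pullback of a Kähler form of $S$ to a model on which $\pi$ is a morphism. Lemma 3.4 gives $(\deg g-1)T(r,\omega)\le O(1)$. If $T(r,\omega)$ is bounded, then $h$ is constant along the flow and $g$ is the identity. In either case $\deg g=1$.

If $S$ had positive genus, $\pi$ would be holomorphic at $p$. The automorphism $g$ would fix $\pi(p)$ and so have finite order. But $g^n\to\pi(p)$ on the open set $\pi(\varphi(B))$. Thus $S=\mathbb P^1$.

Near $0$ write $h=[h_1:h_2]$ with coprime holomorphic germs, and let $\mathbf h=(h_1,h_2)$. Then $\mathbf h\circ N=u\,\Lambda\mathbf h$, where $\Lambda$ is a matrix representing $g$ and $u$ is a unit. Scale $\Lambda$ so that $u(0)=1$. Multiplying $\mathbf h$ by the convergent product $\prod_{n\ge0}u\circ N^n$ reduces us to $\mathbf h\circ N=\Lambda\mathbf h$. The formula $\mathbf h=\Lambda^{-n}\mathbf h\circ N^n$ extends $\mathbf h$ to an entire map of polynomial growth. So $h$ is rational.

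For very general $s\in\mathbb P^1$, let $Z$ be an irreducible component of the algebraic curve $h=s$. It meets $\Sigma\cup N^{-1}\Sigma$ in a countable set. On normalizations, $\varphi$ maps $Z$ holomorphically into the fiber $X_s$ of $\pi$. This map is injective off a countable set, hence injective. By Picard's theorem it extends over the punctures of $Z$, so its image omits only finitely many points of $X_s$.

The map $F\circ\varphi=\varphi\circ N$ is likewise injective on $Z$. Hence $F:X_s\to X_{g(s)}$ has degree one. This degree equals $d/\deg g=d$, a contradiction. ∎

#### 3.2.4 An invariant class

**Lemma 3.6.** *There are a nef Weil class $\alpha$ with $\alpha\cdot H=1$ and a number $0<\rho\le1$ such that*
$$F_*\alpha=\rho\,\alpha,\qquad F^*\alpha=\frac d\rho\,\alpha,\qquad \alpha\cdot K_{X'}\le0\ \text{ for every model }X'.$$

*Proof.* Consider the nef Weil classes $\beta$ satisfying
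$$\beta\cdot H=1,\qquad\beta\cdot K_{X'}\le0,\qquad\beta\cdot F^*c\le\beta\cdot c$$
for all models $X'$ and all nef Cartier classes $c$. They form a compact convex set $\mathcal K$.

We first show that $\mathcal K$ is nonempty. By Lemma 3.4(b), $T(r,H)\to\infty$. For any Cartier class $c$, the classes $kH\pm c$ are pseudoeffective for large $k$, so $T(r,c)/T(r,H)$ is bounded as $r\to\infty$. Its limit along a fixed ultrafilter is a linear functional of $c$. This functional is nonnegative on pseudoeffective classes, hence is a nef Weil class. It lies in $\mathcal K$ by Lemma 3.4(b) and (c).

Now let $\beta\in\mathcal K$. Given $X'$, choose a model $X''$ such that $F:X''\to X'$ is a morphism. Then
$$K_{X''}=F^*K_{X'}+R\tag{6}$$
with $R$ effective, so $F_*\beta\cdot K_{X'}\le\beta\cdot K_{X''}\le0$. The third condition also passes to $F_*\beta$, because $F^*c$ is nef. Finally $\beta\cdot F^*H>0$, since $F^*H$ is big.

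Thus $\beta\mapsto F_*\beta/(\beta\cdot F^*H)$ maps $\mathcal K$ continuously to itself. By the Schauder–Tychonoff theorem it has a fixed point $\alpha$, and $\rho=\alpha\cdot F^*H\le1$.

Put $\gamma=(\rho/d)F^*\alpha$. For every $b$ in the space $\mathcal L$ of Theorem A.1,
$$\gamma\cdot F^*b=\rho\,\alpha\cdot b=\alpha\cdot F^*b.$$
So $\alpha-\gamma$ is orthogonal to $\gamma$, which gives $(\alpha-\gamma)^2=(1-\rho^2/d)\,\alpha^2\ge0$. It is also orthogonal to $F^*H$, whose square is positive. The Hodge index theorem yields $\alpha=\gamma$. ∎

#### 3.2.5 Null divisors

The number $\alpha\cdot K_{X'}$ does not decrease under blowing up. Let $\kappa\le0$ be its supremum, and set
$$\epsilon(X')=\kappa-\alpha\cdot K_{X'}.$$
Then $\epsilon(X')$ decreases to $0$ along the directed set of models.

For a prime divisor $v$, let $v_{X'}$ be the corresponding curve on a model where it appears. The numbers $\alpha\cdot v_{X'}$ are nonnegative and do not increase under blowing up. Let $w(v)$ be their limit. We call $v$ *null* if $w(v)=0$.

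**Lemma 3.7.** *(a) If $F$ is ramified along $v$, then $v$ is null.*

*(b) $v$ is null iff $F(v)$ is null.*

*(c) Let $D$ be a reduced curve on $X'$ with null components and with multiplicity at most $k$ at every point. Then $\alpha\cdot D\le k\,\epsilon(X')$.*

*Proof.* (a) Take $X'$ and $X''$ as in (6), with $F(v)$ appearing on $X'$ and $v$ on $X''$. Then $R\ge v_{X''}$, so
$$w(v)\le\alpha\cdot R=\alpha\cdot K_{X''}-\rho\,\alpha\cdot K_{X'}\le(1-\rho)\kappa+\rho\,\epsilon(X')\le\epsilon(X').$$
The right side can be made arbitrarily small.

(b) On such models $F^*(F(v)_{X'})\ge v_{X''}$, whether or not $v$ is ramified. This gives $w(v)\le\rho\,w(F(v))$.

For the converse, fix a model $X''$ on which $v$ appears. Let $X'$ be any model on which $F(v)$ appears. Choose $X'''$ above $X''$ such that $F:X'''\to X'$ is a morphism. Since $F^*\alpha_{X'}$ is nef,
$$F^*\alpha_{X'}\cdot v_{X''}\ge F^*\alpha_{X'}\cdot v_{X'''}=f(v)\,\alpha\cdot F(v)_{X'}\ge w(F(v)).$$
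Passing to the limit in $X'$ gives $(d/\rho)\,\alpha\cdot v_{X''}\ge w(F(v))$. Hence $(d/\rho)\,w(v)\ge w(F(v))$.

(c) Let $X''\to X'$ be a sequence of point blowups, and let $E_i$ be the total transforms of the exceptional curves. If $\tilde D$ is the strict transform of $D$, then
$$D=\tilde D+\sum k_iE_i\quad(k_i\le k),\qquad\sum E_i=K_{X''}-K_{X'}.$$
Therefore $\alpha\cdot D\le\alpha\cdot\tilde D+k\,\epsilon(X')$. The term $\alpha\cdot\tilde D$ tends to $0$ as $X''$ increases. ∎

By (a) and (b), **every prime divisor over which an iterate of $F$ is branched is null.**

For a curve $V\subset X$ write $\deg V=H\cdot V$.

**Lemma 3.8.** *With finitely many exceptions, every irreducible null curve $V\subset X$ such that $F(V)$ is also a curve on $X$ satisfies*
$$f(V)\deg F(V)\le\tfrac32\deg V.$$

*Proof.* Suppose that $V_1,V_2,\dots$ are distinct exceptions. The multiplicities of $V_i$, including those at infinitely near points, are at most $\deg V_i$. So on each model the classes $(V_i)_{X'}/\deg V_i$ are bounded. Along an ultrafilter they converge to the components of a Weil class $\beta$ with $\beta\cdot H=1$. This class is nef, because a given irreducible curve on $X'$ is distinct from all but at most one $(V_i)_{X'}$.

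Lemma 3.7(c) gives $0\le\alpha_{X'}\cdot\beta_{X'}\le\epsilon(X')$, so $\alpha\cdot\beta=0$. The class $\alpha-\beta$ is orthogonal to $H$ and has square $\alpha^2+\beta^2\ge0$. Hence $\beta=\alpha$.

If $F:X'\to X$ is a morphism, then along the ultrafilter
$$\frac{f(V_i)\deg F(V_i)}{\deg V_i}=\frac{F^*H\cdot(V_i)_{X'}}{\deg V_i}\longrightarrow F^*H\cdot\alpha=\rho\le1.$$
This contradicts the choice of the $V_i$. ∎

#### 3.2.6 The Galois group of the iterates

Let $M_0=\mathbb C(X)$. Extend the embedding $F^*:M_0\to M_0$ to an automorphism $\sigma$ of an algebraic closure $\overline{M_0}$. The fields $M_n=\sigma^{-n}M_0$ increase with $n$, and $M_n/M_0$ is the extension defined by $\nu_n$.

Let $L_n$ be the Galois closure of $M_n/M_0$, let $G_n$ be its Galois group, and let $Y_n$ be a smooth projective surface with function field $L_n$. Put
$$M_\infty=\bigcup M_n,\qquad L_\infty=\bigcup L_n,\qquad G=\mathrm{Gal}(L_\infty/M_0).$$
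We have $\sigma M_\infty=M_\infty$ and $\sigma^{-1}L_n\subset L_{n+1}$.

The group $G$ is infinite because $d\ge2$. Each $\mathrm{Gal}(L_{n+1}/L_n)$ embeds in a product of copies of the symmetric group $S_d$. So only primes $\le d$ divide the orders $|G_n|$.

**Lemma 3.9.** *No $Y_n$ is of general type.*

*Proof.* Let $\pi:Y_n\dashrightarrow X$ be the natural map, of degree $g=|G_n|$. Let $D_{X'}$ be the reduced branch curve of $L_n/M_0$ on a model $X'$. Its components are null, since $L_n$ and $M_n$ are branched over the same prime divisors.

Choose a curve on $X$ outside which $\pi$ is an unramified covering. On all sufficiently high models its preimage has normal crossings and contains $D_{X'}$. For these models Lemma 3.7(c) gives $\alpha\cdot D_{X'}\le2\epsilon(X')$.

Let $Y'$ be a model of $Y_n$ such that $\pi:Y'\to X'$ is a morphism. Then $K_{Y'}-K_{Y_n}$ is effective, and $K_{Y'}=\pi^*K_{X'}+R$ with $\pi_*R\le gD_{X'}$. Since $\pi^*\alpha_{X'}$ is nef,
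$$\pi^*\alpha_{X'}\cdot K_{Y_n}\le g\,\alpha\cdot(K_{X'}+D_{X'})\le2g\,\epsilon(X').$$
In the limit, $\pi^*\alpha\cdot K_{Y_n}\le0$.

If $K_{Y_n}$ were big, then $K_{Y_n}-\delta\,\pi^*H$ would be pseudoeffective for some $\delta>0$. This would give $\pi^*\alpha\cdot K_{Y_n}\ge\delta g>0$. ∎

**Lemma 3.10.** *$G$ has an open normal abelian subgroup $A$.*

*Proof.* The Kodaira dimension and the irregularity of $Y_n$ are nondecreasing in $n$. By Lemma 3.9 and the Enriques classification, one of the following holds for all large $n$:

1. $Y_n$ has Kodaira dimension $1$;
2. $Y_n$ is birationally ruled over a curve of positive genus;
3. $Y_n$ has Kodaira dimension $0$;
4. $Y_n$ is rational.

In cases 1 and 2, let $P_n\subset L_n$ be the function field of the base of the Iitaka fibration or of the Albanese fibration, respectively. Pluricanonical forms and holomorphic 1-forms pull back under dominant rational maps. So, for large $n$ and $n'$, every $\mathbb C$-embedding $L_n\to L_{n'}$ sends $P_n$ into $P_{n'}$.

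It follows that the algebraic closure $\overline P$ of $P_n$ in $\overline{M_0}$ is independent of $n$, that $\sigma\overline P=\overline P$, and that $G_n$ preserves $P_n$. The field $\overline P\cap M_0$ contains $P_n^{G_n}$, so it has transcendence degree one. It is algebraically closed in $M_0$ and is mapped into itself by $F^*$. This contradicts Lemma 3.5.

In cases 3 and 4, we claim that $G_n$ has a normal abelian subgroup of index at most an absolute constant $J$. In case 4 this is Theorem A.3.

In case 3, $G_n$ acts by automorphisms on the minimal model of $Y_n$. The lifts of its elements to the canonical cover, a K3 or abelian surface, form a finite group $\tilde G_n$ mapping onto $G_n$. The integral cohomology of the cover is free of rank at most $24$. By Minkowski's bound on finite subgroups of $GL_{24}(\mathbb Z)$, the kernel of the action of $\tilde G_n$ on cohomology has bounded index. This kernel is trivial for a K3 surface and consists of translations for an abelian surface. Its image in $G_n$ is the required subgroup.

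The normal abelian subgroups of index at most $J$ in the groups $G_n$ thus form an inverse system of finite nonempty sets. An element of the inverse limit defines $A$. ∎

From now on $J=[G:A]$.

**Lemma 3.11.** *$L_\infty/M_0$ is branched over only finitely many curves of $X$.*

*Proof.* Let $\mathcal S$ be the set of irreducible curves on $X$ of the following three kinds:

- curves over which $F$ is branched;
- curves $F(v)$, where $v$ is a prime divisor not appearing on $X$;
- the exceptions in Lemma 3.8.

This set is finite. For the second kind, note that $v$ must be an exceptional curve of a fixed model on which $F$ is a morphism to $X$.

Let $V\subset X$ be an irreducible curve that is branched in $L_\infty$ but not in the finite extension $L_\infty^A$. It suffices to bound the number of such $V$.

An inertia group over $V$ contains an element $a\ne1$ of $A$. For some $n$, $a$ acts nontrivially on the $d^n$ embeddings of $M_n$ over $M_0$. These embeddings form at most $J$ orbits of $A$, all of the same size. Since $A$ is abelian, $a$ has no fixed point in one of these orbits. The number of embeddings moved by inertia is the sum of $ef$ over the ramified primes above $V$. Therefore
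$$\sum_{F^n(v)=V,\ e_n(v)>1}e_n(v)f_n(v)\ge\frac{d^n}J,\tag{7}$$
where $e_n$ and $f_n$ refer to $F^n$.

For $v$ in this sum, put $v_i=F^{n-i}(v)$, so that $v_0=V$ and $v_n=v$. All the $v_i$ are null, by Lemma 3.7. If $v_i$ is a curve on $X$ outside $\mathcal S$, then $v_{i+1}$ is a curve on $X$ and $F$ is unramified along it. Since $e_n(v)>1$, there is a first index $j<n$ with $v_j\in\mathcal S$.

Then $v_0,\dots,v_j$ are curves on $X$, and $e_j(v_j)=1$. Applying Lemma 3.8 to $v_1,\dots,v_{j-1}$ gives
$$f_j(v_j)\le c\,(3/2)^j,$$
where $c$ depends only on $\mathcal S$ and $F$. So the terms of (7) with a given pair $(v_j,j)$ add up to at most $d^{n-j}c\,(3/2)^j$. Dividing by $d^n$ and using $d\ge2$, we get
$$\frac1J\le c\sum_{\substack{Z\in\mathcal S,\ j\ge0\\ F^j(Z)=V}}\Big(\frac34\Big)^j.$$
Each pair $(Z,j)$ occurs for at most one $V$. Hence there are at most $4cJ|\mathcal S|$ such curves $V$. ∎

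**Lemma 3.12.** *We have $\sigma L_\infty=L_\infty$. There is a finite extension $L\subset L_\infty$ of $M_0$, linearly disjoint from $M_\infty$, such that $\sigma L\subset L$, $L_\infty=LM_\infty$, and $L_\infty/L$ is abelian.*

*Proof.* Let $\Gamma_n=\mathrm{Gal}(L_\infty/M_n)$ and $\Gamma=\bigcap\Gamma_n$. For large $n$, the groups $\Gamma_n$ and $\Gamma$ have the same image in $G/A$. Then $\Gamma_n=\Gamma\,(A\cap\Gamma_n)$, and so $\Gamma\cap A$ is normal in $\Gamma_n$.

The fixed field of $\Gamma\cap A$ is thus Galois over $M_n$, and it has degree at most $J$ over $M_\infty$. It contains the Galois closure of $M_\infty/M_n$, which is $\sigma^{-n}L_\infty$. Applying $\sigma^n$ gives $[L_\infty:M_\infty]\le J$. The subfield $\sigma^{-1}L_\infty$ of $L_\infty$ has the same finite degree over $M_\infty$, so the two fields coincide.

Write $L_\infty=M_\infty(y)$. Take $n$ so large that $M_n(y)$ contains $\sigma y$ and $L_\infty^A$, and that the minimal polynomial of $y$ over $M_\infty$ has coefficients in $M_n$. Then $L=\sigma^n(M_n(y))=M_0(\sigma^ny)$ has the stated properties. ∎

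#### 3.2.7 Completion of the proof

Let $\pi:Y\to X$ be the normalization of $X$ in $L$. The embedding $\sigma|_L$ defines a dominant rational self-map $\hat F$ of $Y$ with $\pi\circ\hat F=F\circ\pi$. Since $Y$ is normal and $\pi$ is finite, $\hat F$ is holomorphic over $\varphi(B)$.

The finite set $\pi^{-1}(p)$ contains a periodic point $y_0$ of $\hat F$, say of period $k$. Let $W$ be the component of $\pi^{-1}(\varphi(B))$ containing $y_0$. After shrinking $B$, $y_0$ is the only point of $W$ over $p$. Then
$$\hat F^k(W)\subset W,\qquad\hat F^{kn}\to y_0\ \text{ on }W.\tag{8}$$

By Lemma 3.11 and purity of the branch locus, all the extensions $L_n/M_0$ define unramified coverings of a single Zariski open subset of $X$. Let $U\subset Y$ be its preimage. The set $U$ is smooth, and $U\cap W$ is connected because $W$ is normal and connected.

*The coverings are trivial near $y_0$.* By linear disjointness, the covering of $U$ defined by $LM_n/L$ is the pullback of $\nu_n$. The map $b_n\circ\varphi\circ N^{-n}\circ\varphi^{-1}$ is a meromorphic section of $\nu_n$ over $\varphi(B)$. It is holomorphic because $\nu_n$ is finite. Our covering therefore has a section over $U\cap W$. Being Galois, it is trivial there. Consequently the homomorphism
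$$\pi_1(U)\to\mathrm{Gal}(L_\infty/L),$$
which has dense image, kills the image of $\pi_1(U\cap W)$.

*An invariant lattice.* Let $\mathcal V$ be the direct limit of the spaces $H^1(U',\mathbb Q)$ over nonempty Zariski open sets $U'\subset U$. Inclusions between such sets are surjective on fundamental groups. So the maps in this limit are injective, and integrality of a class does not depend on $U'$. The pullback $\hat F^*$ acts on $\mathcal V$ and preserves integral classes. It is injective, because $\hat F$ restricts to a finite covering between suitable Zariski open sets. Put
$$E_0=\ker\big(H^1(U,\mathbb Q)\to H^1(U\cap W,\mathbb Q)\big),$$
$$E=\{\theta\in E_0:\ (\hat F^*)^n\theta\in E_0\ \text{for all }n\ge0\}.$$
The space $E$ is finite dimensional and is mapped into itself by $\hat F^*$.

We claim that $E\ne0$. The group $\mathrm{Gal}(L_\infty/L)$ is infinite, abelian and topologically finitely generated, and only finitely many primes divide the orders of its finite quotients. So for some prime $\ell$ it has a nonzero continuous homomorphism $\chi$ to $\mathbb Z_\ell$. By the triviality just proved, every such homomorphism defines an element of $E_0\otimes\mathbb Q_\ell$.

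Let $L_\chi$ be the fixed field of $\ker\chi$. The pullback $(\hat F^*)^n\chi$ cuts out the field $L\cdot\sigma^n(L_\chi)$, which lies in $L_\infty$ by Lemma 3.12. Hence $(\hat F^*)^n\chi\in E_0\otimes\mathbb Q_\ell$ for all $n$. These linear conditions are defined over $\mathbb Q$, so $\chi\in E\otimes\mathbb Q_\ell$. This proves the claim.

The integral classes form a lattice in $E$, so the determinant of $(\hat F^k)^*$ on $E$ is a nonzero integer. Thus there is $\theta\in E\otimes\mathbb C$ with
$$\theta\ne0,\qquad(\hat F^k)^*\theta=\lambda\theta,\qquad|\lambda|\ge1.$$

*The contradiction.* Let $\tilde Y\to Y$ be a resolution which is an isomorphism over $U$ and for which $\tilde Y\setminus U$ is a normal crossing divisor. By Theorem A.4, $\theta$ has a unique representative $\eta=\eta_1+\overline{\eta_2}$, where $\eta_1$ is a logarithmic and $\eta_2$ a holomorphic 1-form on $\tilde Y$. Pullback preserves forms of these two kinds. Uniqueness, applied on a smaller Zariski open set, gives $(\hat F^k)^*\eta=\lambda\eta$.

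The periods of $\eta$ on $U\cap W$ vanish. So $\eta_1$ has no residues on the preimage $\tilde W$ of $W$, and is holomorphic there. It follows that $\eta=du$ on $\tilde W$, with $u$ complex valued and pluriharmonic. By the maximum principle, $u$ is constant on the compact connected fibers of $\tilde W\to W$. It therefore descends to a continuous function on $W$, which we normalize by $u(y_0)=0$.

Now $u\circ\hat F^k=\lambda u$, since the two sides have the same differential and vanish at $y_0$. By (8), $\lambda^nu\to0$ pointwise on $W$. As $|\lambda|\ge1$, we get $u=0$. The real analytic form $\eta$ then vanishes on all of $U$, contradicting $\theta\ne0$.

This proves Proposition 3.2, and with it Theorem 1.2. ∎

### 3.3 Proofs of Corollaries 1.3 and 1.4

For the map $(u,v)\mapsto(v,R(v,u))$, the number $d$ is the degree of $R(v,u)$ as a rational function of $u$. This gives Corollary 1.3.

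Suppose the conclusion of Corollary 1.4 fails. By purity, we may shrink $B$ so that every $\nu_n$ is an unramified covering over $\varphi(B)$. Then the lift $\xi$ in (4) extends holomorphically to every disk $D$. All the solutions (3) are therefore meromorphic, contrary to Theorem 1.2(ii). ∎

### 3.4 Proof of Theorem 1.5

By Lemma 3.1 it suffices to show that $F$ is an automorphism when $\varphi$ is meromorphic on $\mathbb C^m$.

Since $F^n$ is proper, the identity $F^n\circ\varphi=\varphi\circ N^n$ shows that $\varphi$ is locally bounded, hence entire. The same identity shows that $\varphi$ is injective, so its Jacobian has no zeros. Differentiating (2), we see that $(\det DF)\circ\varphi$ has no zeros.

A proper polynomial map satisfies $1+|x|\le c\,(1+|F(x)|)^k$ for some $c,k\ge2$. Iterating this inequality $O(\log(2+|z|))$ times gives
$$\log(1+|\varphi(z)|)=O\big((1+|z|)^s\big)$$
for some $s$.

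Let $\mathcal P$ be the set of irreducible polynomials $P$ such that $P\circ\varphi$ has no zeros and $P(p)=1$. By the growth bound, $P\circ\varphi=e^{q_P}$, where $q_P$ is a polynomial of degree at most $s$ with $q_P(0)=0$.

The forms $dP/P$ have distinct polar hypersurfaces, so they are linearly independent over $\mathbb C$. Since $\varphi$ is locally biholomorphic, the $q_P$ are linearly independent as well. They therefore generate a discrete subgroup $\mathcal Q$ of the space of polynomials of degree at most $s$.

If $P\in\mathcal P$, then $P\circ F^n\circ\varphi=P\circ\varphi\circ N^n$ has no zeros. So $P\circ F^n$ is a product of members of $\mathcal P$, and $q_P\circ N^n$ is a nonzero element of $\mathcal Q$. But $q_P\circ N^n\to0$, which contradicts discreteness.

Hence $\mathcal P$ is empty, and $\det DF$ is a nonzero constant. A proper local homeomorphism of $\mathbb C^m$ is a covering, so $F$ is bijective. It is therefore a polynomial automorphism. ∎

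## Appendix: results used in the proofs

### Classes and divisors on blowups

Let $X$ be a smooth projective surface. A *model* is a surface $X'$ obtained from $X$ by finitely many point blowups. Its canonical class is $K_{X'}$.

A *Cartier class* is an element of $H^{1,1}(X',\mathbb R)$ for some model, identified with its pullbacks to higher models. A *Weil class* $\beta$ is a linear functional $c\mapsto\beta\cdot c$ on Cartier classes. Equivalently, it is a family $\beta_{X'}\in H^{1,1}(X',\mathbb R)$ compatible with pushforward. It is *nef* if every $\beta_{X'}$ is nef, that is, if $\beta$ is nonnegative on pseudoeffective Cartier classes.

**Theorem A.1** ([BFJ, §§1–2]).

*(a) If $H$ is ample, the nef Weil classes with $\beta\cdot H=1$ form a convex set which is compact for pointwise convergence.*

*(b) The Cartier classes have a Hilbert space completion $\mathcal L$ to which the intersection form extends. This form is negative definite on the orthogonal complement of any class of positive square (Hodge index theorem). Every nef Weil class $\beta$ lies in $\mathcal L$ and is the limit there of the $\beta_{X'}$. Products of nef classes are nonnegative.*

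*(c) A dominant rational map $\pi$ of degree $g$ between surfaces induces continuous, mutually adjoint operators $\pi^*$ and $\pi_*$ between these spaces. They preserve nef classes, and $\pi^*a\cdot\pi^*b=g\,a\cdot b$.*

A *prime divisor* is an irreducible curve on a model, identified with its strict transforms. Equivalently, it is a divisorial valuation of $\mathbb C(X)$. On suitable models, $F$ maps a prime divisor $v$ onto a prime divisor $F(v)$, with ramification index $e(v)$ and degree $f(v)$. Both numbers are multiplicative under composition, and
$$\sum_{F(v)=v'}e(v)f(v)=d$$
for every prime divisor $v'$. When $e(v)>1$ we say that $F$ is *ramified along* $v$ and *branched over* $F(v)$.

### Other results

**Theorem A.2** (see [Ro], [JP]).

*(a) (Rothstein) Let $D_0\subset D$ be concentric disks and let $B'\subset\mathbb C^m$ be a ball. If $h$ is holomorphic on $D_0\times B'$ and each $h(\cdot,C)$ extends meromorphically to $D$, then $h$ extends meromorphically to $D\times B'$.*

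*(b) (Levi) A meromorphic function on a domain in $\mathbb C^n$ extends meromorphically to the envelope of holomorphy of that domain.*

**Theorem A.3** (Serre [S, Theorem 5.3]). *There is a constant $J$ such that every finite group of birational self-maps of $\mathbb P^2_{\mathbb C}$ has a normal abelian subgroup of index at most $J$.*

**Theorem A.4** (Deligne [D, §3.2]). *Let $U$ be the complement of a normal crossing divisor $D$ in a smooth projective variety $\tilde Y$. Global logarithmic 1-forms are closed, and*
$$H^1(U,\mathbb C)=H^0\big(\tilde Y,\Omega^1(\log D)\big)\oplus\overline{H^0(\tilde Y,\Omega^1)}.$$

The Enriques classification and the facts on K3 and abelian surfaces used in Lemma 3.10 can be found in [BHPV].
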